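\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}

\title{On flow equivalence of one-sided subshifts\\ and other non-invertible dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto showed that one-sided flow equivalence and continuous orbit equivalence coincide for irreducible topological Markov shifts. We prove this for all positively expansive maps of compact metric spaces, and so for all one-sided subshifts. It follows that continuously orbit equivalent one-sided subshifts always have flow equivalent two-sided subshifts and the same set of dynamical zeta functions. Without expansiveness, we determine the exact obstruction in a class that contains all topologically free maps. We also show that continuity of the cocycles cannot be weakened to boundedness: any two infinite irreducible one-sided topological Markov shifts are orbit equivalent with bounded cocycles having finitely many discontinuities.
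\end{abstract}

2020 {\it Mathematics Subject Classification}: Primary 37B10; Secondary 37B05, 37C30.

\section{Introduction}

By a \emph{system} $(X,\sigma)$ we mean a continuous map $\sigma$ of a nonempty compact metric space $X$ into itself. It need not be surjective or open. A homeomorphism $h:X\to Y$ is a \emph{continuous orbit equivalence} between systems $(X,\sigma)$ and $(Y,\tau)$ if
\begin{align}
\tau^{k_1(x)}(h(\sigma x))&=\tau^{l_1(x)}(h(x)), && x\in X,\label{eq:oe1}\\
\sigma^{k_2(y)}(h^{-1}(\tau y))&=\sigma^{l_2(y)}(h^{-1}(y)), && y\in Y,\label{eq:oe2}
\end{align}
for some continuous $k_1,l_1:X\to\Zp$ and $k_2,l_2:Y\to\Zp$. The notion comes from Matsumoto's study of Cuntz--Krieger algebras \cite{MaPacific}. In \cite{Ma} he introduced one-sided suspensions and one-sided flow equivalence, which we recall in Section 2. The main result of that paper, \cite[Theorem 3.4]{Ma}, says that one-sided flow equivalence and continuous orbit equivalence agree for the topological Markov shifts $(X_A,\sigma_A)$ of irreducible non-permutation matrices $A$ with entries in $\{0,1\}$.

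The difficulty in such a theorem is that \eqref{eq:oe1} and \eqref{eq:oe2} say nothing about the direction of time, whereas a flow equivalence must preserve it. For irreducible Markov shifts, Matsumoto and Matui \cite{MMKyoto,MMETDS} determined the direction on periodic orbits and then applied a positivity criterion of Boyle and Handelman \cite{BH}. In this way they also showed that continuous orbit equivalence implies flow equivalence of the two-sided shifts. The latter implication was extended to all shifts of finite type by Carlsen, Eilers, Ortega and Restorff \cite[Theorem 4.1]{CEOR}, and to sofic shifts with effective groupoids by Brix and Carlsen \cite{BC}.

For general subshifts, the implication is proved in \cite[Proposition 3.2]{CEOR} under extra assumptions of positivity and preservation of periods. That paper raises the problem of finding the class of subshifts for which it holds. It also asks whether a continuous orbit equivalence must preserve eventually periodic points \cite[Remark 3.1]{CEOR}; the non-isolated points were treated in \cite[Proposition 6.8]{BC}. Since a subshift may have no periodic points at all, the direction of time has to be detected in another way.

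A system $(X,\sigma)$ is \emph{positively expansive} if there is $\epsilon>0$, called an expansive constant, such that for $x\ne x'$ the distance between $\sigma^nx$ and $\sigma^nx'$ exceeds $\epsilon$ for some $n\ge0$. Every one-sided subshift over a finite alphabet has this property.

We call a nonempty clopen set $U$ with $\sigma(U)\subset U$ a \emph{trap}. A trap is \emph{invertible} if $\sigma$ maps $\sigma^N(U)$ bijectively onto itself for some $N\ge0$. It is \emph{periodic} if $\sigma^{N+q}=\sigma^N$ on $U$ for some $N\ge0$ and $q\ge1$. Periodic traps are invertible. Our main result is the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $(X,\sigma)$ and $(Y,\tau)$ be systems satisfying one of the following conditions:
\begin{itemize}
\item[\textup{(a)}] both are positively expansive (for instance, arbitrary one-sided subshifts);
\item[\textup{(b)}] $(X,\sigma)$ has no invertible trap and $(Y,\tau)$ has no periodic trap.
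\end{itemize}
Then a homeomorphism $h:X\to Y$ is a one-sided flow equivalence if and only if it is a continuous orbit equivalence.
\end{theorem}

We also show that the resulting map between the one-sided suspensions can be chosen invertible up to a constant delay. This gives the two-sided consequence.

\begin{corollary}[Theorems \ref{thm:twosided} and \ref{thm:zeta}]
Under \textup{(a)} or \textup{(b)}, a continuous orbit equivalence preserves eventually periodic points. It induces a flow equivalence of the natural extensions and an isomorphism of the ordered cohomology groups. In particular, any two continuously orbit equivalent one-sided subshifts have flow equivalent two-sided subshifts and the same set of dynamical zeta functions.
\end{corollary}

This answers both questions of \cite{CEOR}.

A topologically transitive non-injective map has no invertible trap, and neither has a non-injective surjection of a connected space. Indeed, in both cases the map is onto and the only trap is the whole space. A topologically free map, meaning one whose eventually periodic points have dense complement, has no periodic trap. Among systems without periodic traps, condition (b) is best possible.

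\begin{theorem}[Theorem \ref{thm:sharp}]
Suppose that $(X,\sigma)$ has no periodic trap. Every continuous orbit equivalence from $(X,\sigma)$ onto a system without periodic traps is a one-sided flow equivalence if and only if $(X,\sigma)$ has no invertible trap.
\end{theorem}

This is a non-invertible counterpart of the theorem of Boyle and Tomiyama \cite{BT}, by which a continuous orbit equivalence of topologically free homeomorphisms splits into a part that preserves time and a part that reverses it.

It remains to ask whether continuity of $k_i,l_i$ is needed. The weakest natural relaxation of it already makes all irreducible Markov shifts equivalent.

\begin{theorem}[Theorem \ref{thm:bounded}]
For any irreducible non-permutation matrices $A,B$ with entries in $\{0,1\}$, there is a homeomorphism $h:X_A\to X_B$ satisfying \eqref{eq:oe1} and \eqref{eq:oe2} with bounded functions $k_i,l_i$, each pair being continuous outside a finite subset of one orbit.
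\end{theorem}

We write $\N$ for the positive integers, and $\Zp$ and $\R_+$ for the nonnegative integers and reals. For a function $f$ on $X$ we put $f^n=\sum_{i=0}^{n-1}f\circ\sigma^i$ and $f^0=0$; for functions on $Y$ the sums are taken along $\tau$. The supremum norm is $\|f\|$, and all metrics are written $\rho$. The \emph{orbit} of $x$ is $\bigcup_{a,b\ge0}\sigma^{-a}(\sigma^bx)$, and a \emph{cycle} is the forward orbit of a periodic point. For a cycle $\gamma$ we put $\beta_\gamma(f)=\sum_{x\in\gamma}f(x)$.

\section{One-sided suspensions}

This section carries the definitions of \cite{Ma} over to arbitrary systems. Let $H^X$ be the quotient of $C(X,\Z)$ by the coboundaries $g-g\circ\sigma$, and let $H^X_+$ consist of the classes of nonnegative functions. We call $c\in C(X,\Z)$ an \emph{order unit} if $[c]\in H^X_+$ and for each $f\in C(X,\Z)$ there is $N\in\N$ with $N[c]-[f]\in H^X_+$. Define a closed set
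\[
D(c)=\{x\in X\mid c^n(x)\le0\text{ for all }n\in\Zp\}.
\]
The next lemma is standard (cf.\ \cite{BH}).

\begin{lemma}\label{lem:unit}
For $c\in C(X,\Z)$ the following are equivalent:
\textup{(1)} $c$ is an order unit; \textup{(2)} $D(c)=\emptyset$; \textup{(3)} $c^n\to\infty$ uniformly on $X$.
\end{lemma}
\begin{proof}
If $Nc-1\ge g-g\circ\sigma$, then $Nc^n\ge n-2\|g\|$. Thus (1) implies (2).

Under (2), compactness gives $R$ such that each $x$ has $c^j(x)\ge1$ for some $1\le j\le R$. Cutting forward orbits into such segments gives $c^n\ge n/R-1-R\|c\|$, which is (3).

If $f\in C(X,\Z)$ and $f^n\to\infty$ uniformly, then $g=\min_{n\ge0}f^n$ is continuous and $g\le f+g\circ\sigma$, so $[f]\in H^X_+$. Under (3) this applies to $c$, and to $Nc-f'$ for any given $f'$ and large $N$. This proves (1).
\end{proof}

We call $n\in\Zp$ a \emph{record} of $c$ at $x$ if $c^n(x)\ge c^j(x)$ for all $0\le j\le n$. If $n$ is the last record, then $\sigma^nx\in D(c)$. If $\sup_nc^n(x)=\infty$, there are infinitely many records. If $\sup_nc^n(x)<\infty$, then $\sigma^nx\in D(c)$ for infinitely many $n$, as one sees by maximizing $c^n(x)$ over $n\ge m$ for each $m$.

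A \emph{suspension triplet} $(l,k,b)$ consists of $l,k\in C(X,\R_+)$ and $b\in C(X,\R)$ such that $c=l-k$ is an integer valued order unit and $l-b$, $k-b\circ\sigma$ take values in $\Zp$. The \emph{one-sided suspension} $S^{l,k}_{X,b}$ is the quotient of $\{(x,r)\in X\times\R\mid r\ge b(x)\}$ by the equivalence relation generated by
\begin{equation}\label{eq:rel}
(x,r)\sim(\sigma x,r-c(x))\qquad\text{for }r\ge l(x).
\end{equation}
It carries the semiflow $\phi_t[x,r]=[x,r+t]$, $t\in\R_+$. We omit $b$ when $b=0$, and write $S^1_X$ for the suspension of $(1,0,0)$.

Let $n=n(x,r)$ be the least element of $\Zp$ with $r-c^n(x)<l(\sigma^nx)$, which exists by Lemma \ref{lem:unit}. The \emph{reduced form} $(\sigma^nx,r-c^n(x))$ is the same for both sides of \eqref{eq:rel}, so it depends only on the class $[x,r]$. In particular, for $m,m'\in\Zp$,
\begin{equation}\label{eq:std}
[x,m]=[x',m']\text{ in }S^1_X\quad\Longleftrightarrow\quad\sigma^mx=\sigma^{m'}x'.
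\end{equation}

\begin{definition}[{\cite[Definition 3.1]{Ma}}]
A homeomorphism $h:X\to Y$ is a \emph{one-sided flow equivalence} if there are suspension triplets $(l_1,k_1,b_1)$ for $X$ and $(l_2,k_2,b_2)$ for $Y$, together with continuous maps
\[
\Phi_1:S^{l_1,k_1}_{X,b_1}\to S^1_Y,\qquad \Phi_2:S^{l_2,k_2}_{Y,b_2}\to S^1_X
\]
that commute with the semiflows and satisfy $\Phi_1[x,b_1(x)]=[hx,0]$ and $\Phi_2[y,b_2(y)]=[h^{-1}y,0]$.
\end{definition}

A function $c\in C(X,\Z)$ is a \emph{cocycle for $h$} if, for some integer $K\ge\max\{1,\|c\|\}$,
\begin{equation}\label{eq:coc}
\tau^{a}(h\sigma x)=\tau^{a+c(x)}(hx)\qquad\text{for all }x\in X,\ a\ge K.
\end{equation}
The cocycles are exactly the differences $l_1-k_1$ of continuous functions satisfying \eqref{eq:oe1}. The arguments of \cite[Propositions 3.2 and 3.3]{Ma} give the following reduction.

\begin{proposition}\label{prop:reduce}
A homeomorphism $h$ is a one-sided flow equivalence if and only if both $h$ and $h^{-1}$ have cocycles that are order units.
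\end{proposition}
\begin{proof}
Let $c$ be an order unit satisfying \eqref{eq:coc}, and put $l=K+c$, $k=K$. Then $(l,k,0)$ is a suspension triplet. For $r\ge l(x)$ we have in $S^1_Y$
\[
[hx,r]=[\tau^{l(x)}hx,r-l(x)]=[\tau^Kh\sigma x,r-l(x)]=[h\sigma x,r-c(x)].
\]
Hence
\begin{equation}\label{eq:Phi}
\Phi:S^{K+c,K}_X\to S^1_Y,\qquad\Phi[x,r]=[hx,r],
\end{equation}
is well defined and has the properties required of $\Phi_1$.

Conversely, suppose that $\Phi_1$ is given, and put $l'=l_1-b_1$ and $k'=k_1-b_1\circ\sigma$. Applying $\Phi_1$ to $[x,l_1(x)]=[\sigma x,k_1(x)]$ gives $[hx,l'(x)]=[h\sigma x,k'(x)]$. By \eqref{eq:std}, $l'-k'$ is a cocycle for $h$. Its sums differ from those of $l_1-k_1$ by at most $2\|b_1\|$, so it is an order unit. Both arguments apply equally to $h^{-1}$.
\end{proof}

We shall also use a continuous-time version of Williams' shift equivalence \cite{Wi}.

\begin{definition}
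A continuous equivariant map $\Phi:(S,\phi)\to(S',\phi')$ of semiflows is a \emph{delayed conjugacy} if there are $L\in\R_+$ and a continuous equivariant map $\Theta:S'\to S$ with $\Theta\Phi=\phi_L$ and $\Phi\Theta=\phi'_L$.
\end{definition}

The existence of a delayed conjugacy is clearly an equivalence relation on semiflows.

\section{Cocycles of continuous orbit equivalences}

Let $h:X\to Y$ be a continuous orbit equivalence of arbitrary systems. Take cocycles $c$ for $h$ and $d$ for $h^{-1}$, with a common constant $K$ in \eqref{eq:coc}. We enlarge $K$ whenever a cocycle is replaced by another. Every statement below has a mirror image in which $(X,h,c)$ and $(Y,h^{-1},d)$ are exchanged, and we use both freely.

We need the Deaconu--Renault groupoid only as an algebraic object:
\[
G_X=\{(x,a-b,x')\mid a,b\in\Zp,\ \sigma^ax=\sigma^bx'\},
\]
with product $(x,m,x')(x',n,x'')=(x,m+n,x'')$. It is generated by the elements $(x,1,\sigma x)$. Each $f\in C(X,\Z)$ gives a homomorphism $\tilde f:G_X\to\Z$ by $\tilde f(x,a-b,x')=f^a(x)-f^b(x')$. The isotropy group at $x$ is trivial unless $x$ eventually enters a cycle $\gamma$. In that case it consists of the elements $(x,j|\gamma|,x)$ with $j\in\Z$, and
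\begin{equation}\label{eq:iso}
\tilde f(x,j|\gamma|,x)=j\beta_\gamma(f).
\end{equation}

The formula
\[
F_c(x,n,x')=(hx,\tilde c(x,n,x'),hx')
\]
defines a homomorphism $F_c:G_X\to G_Y$, because \eqref{eq:coc} shows that the generators are sent into $G_Y$. Likewise we have $F_d:G_Y\to G_X$. In particular $h$ maps orbits onto orbits. We have $F_dF_c(x,1,\sigma x)=(x,e(x),\sigma x)$, where
\begin{equation}\label{eq:e}
e(x)=d^{a+c(x)}(hx)-d^a(h\sigma x)\qquad\text{for any }a\ge K.
\end{equation}
The function $e$ is continuous, so $E=\{x\mid e(x)\ne1\}$ is clopen. Let $e'\in C(Y,\Z)$ be the mirror image of $e$. We call $(c,d)$ an \emph{inverse pair} if $F_d=F_c^{-1}$, that is, if $e\equiv1$ and $e'\equiv1$.

\begin{lemma}\label{lem:tel}
\begin{enumerate}
\item If $t\ge K+\max_{0\le j\le n}c^j(x)$, then
\[
\tau^{t-c^n(x)}(h\sigma^nx)=\tau^t(hx),\qquad e^n(x)=d^t(hx)-d^{t-c^n(x)}(h\sigma^nx).
\]
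\item If $\tau^ahx=\tau^bhx'$ with $0\le a,b\le M$, then $\sigma^{t+d^a(hx)}x=\sigma^{t+d^b(hx')}x'$ for all $t\ge K(M+1)$.
\item With $a_0=3K^2+K$, we have $\sigma^{a_0+e(x)}x=\sigma^{a_0+1}x$ for all $x$. Consequently there is $q\in\N$ with $\sigma^{a_0+1+q}=\sigma^{a_0+1}$ on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply \eqref{eq:coc} and \eqref{eq:e} at $\sigma^jx$ with $a=t-c^{j+1}(x)\ge K$, for $0\le j<n$. The resulting identities telescope.

(2) We have $d^j(hx)-d^a(hx)\le KM$ for $0\le j\le a$. So the mirror image of (1) gives $\sigma^th^{-1}\tau^ahx=\sigma^{t+d^a(hx)}x$. The same holds for $b$ and $x'$.

(3) Apply (2) to $\tau^{K+c(x)}hx=\tau^Kh\sigma x$ with $M=2K$ and $t=a_0-d^K(h\sigma x)$. For $x\in E$, the point $\sigma^{a_0+1}x$ then has a period dividing $|e(x)-1|$. So $q=(\|e\|+1)!$ will do.
\end{proof}

\begin{lemma}\label{lem:normal}
Suppose that $\beta_\gamma(e)=|\gamma|$ and $\beta_\eta(e')=|\eta|$ for all cycles $\gamma\subset X$ and $\eta\subset Y$. Then there is a cocycle $\hat c$ for $h$ such that $(\hat c,d)$ is an inverse pair.
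\end{lemma}
\begin{proof}
By \eqref{eq:iso}, $F_c$ and $F_d$ are mutually inverse on isotropy groups. Since $h$ is a bijection taking orbits onto orbits, it follows that $F_d$ is bijective.

Put $\Delta(x)=c^{a_0+e(x)}(x)-c^{a_0+1}(x)$, a continuous function. By Lemma \ref{lem:tel}(3), $(x,e(x)-1,x)$ lies in $G_X$, and $F_c$ sends it to $(hx,\Delta(x),hx)$. The mirror image of Lemma \ref{lem:tel}(2) gives $\tau^{t+\Delta(x)}hx=\tau^thx$ for all $t$ above a bound independent of $x$. Thus $\hat c=c-\Delta$ is a cocycle for $h$. Finally,
\begin{align*}
F_dF_{\hat c}(x,1,\sigma x)&=F_dF_c(x,1-e(x),x)\,F_dF_c(x,1,\sigma x)\\
&=(x,1-e(x),x)(x,e(x),\sigma x)=(x,1,\sigma x).
\end{align*}
Hence $F_{\hat c}=F_d^{-1}$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(c,d)$ be an inverse pair. If $c^j(x)\le M$ for all $j\in\Zp$, then $\tau^nhx\in D(d)$ for some $n\le M+K^2$. In particular, $c$ is an order unit if and only if $d$ is.
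\end{lemma}
\begin{proof}
Let $n$ be a record of $d$ at $y=hx$. The mirror image of Lemma \ref{lem:tel}(1), with $t=K+d^n(y)$, gives
\[
n=c^{K+d^n(y)}(x)-c^K(h^{-1}\tau^ny)\le M+K^2.
\]
So there is a last record, and it has the required property. The second assertion follows from the first, its mirror image and Lemma \ref{lem:unit}.
\end{proof}

\begin{proposition}\label{prop:delay}
If $(c,d)$ is an inverse pair of order units, then the map $\Phi$ of \eqref{eq:Phi} is a delayed conjugacy.
\end{proposition}
\begin{proof}
Put $L=2K^2+2K$. In $S_X^{K+c,K}$ we have $[x,r]=[\sigma^jx,r-c^j(x)]$ whenever $r\ge L$ and $0\le j\le2K$. For $y\in Y$, let $x=h^{-1}y$, $x'=h^{-1}\tau y$ and $a=K+d(y)$. Then $\sigma^ax=\sigma^Kx'$ and $c^a(x)-c^K(x')=e'(y)=1$. So for $s\ge0$,
\[
[x,s+1+L]=[\sigma^ax,s+1+L-c^a(x)]=[\sigma^Kx',s+L-c^K(x')]=[x',s+L].
\]
Therefore $\Theta[y,s]=[h^{-1}y,s+L]$ is well defined on $S^1_Y$. It is continuous and equivariant, and both $\Theta\Phi$ and $\Phi\Theta$ are the time-$L$ maps.
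\end{proof}

\section{One-sided flow equivalence}

We keep the notation of Section 3. Our task is to find an inverse pair of order units under each of the conditions (a) and (b).

We begin with (a). A positively expansive map is finite-to-one, because distinct points with the same image are uniformly far apart. It has finitely many points of each period $q$, because two such points must separate within $q$ steps.

In \cite{MMKyoto}, expansion is used to find the sign of a cocycle at a periodic point. The next lemma compares separation times instead, and so applies at every point.

\begin{lemma}\label{lem:key}
Under \textup{(a)}, for every cocycle $c$ for $h$, the set $D(c)$ is finite and consists of isolated points of $X$. If $\sup_nc^n(x)<\infty$, then $x$ eventually enters a cycle that meets $D(c)$.
\end{lemma}
\begin{proof}
Let $\delta$ be an expansive constant for $\tau$, and put
\[
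\nu(x,x')=\min\{n\in\Zp\mid\rho(\tau^nhx,\tau^nhx')>\delta\},\qquad\nu(x,x)=\infty.
\]
By uniform continuity, $\nu(x,x')\to\infty$ uniformly as $\rho(x,x')\to0$. Off the diagonal, $\nu$ is finite and upper semicontinuous. Choose an expansive constant $\epsilon$ for $\sigma$ so small that $\rho(x,x')\le\epsilon$ implies
\[
c(x)=c(x'),\qquad\nu(x,x')\ge2K,\qquad\nu(\sigma x,\sigma x')\ge K.
\]
Let $C$ be a bound for $\nu$ on the compact set $\{\rho(x,x')\ge\epsilon\}$.

If $\rho(x,x')\le\epsilon$, then \eqref{eq:coc} gives
\[
(\tau^{K+c(x)}hx,\ \tau^{K+c(x)}hx')=(\tau^Kh\sigma x,\ \tau^Kh\sigma x').
\]
The first time at which this pair is more than $\delta$ apart equals both $\nu(x,x')-K-c(x)$ and $\nu(\sigma x,\sigma x')-K$. Hence
\begin{equation}\label{eq:nu}
\nu(x,x')=c(x)+\nu(\sigma x,\sigma x')\qquad\text{if }\rho(x,x')\le\epsilon.
\end{equation}

Now let $x\in D(c)$ and $x'\ne x$, and let $n\ge0$ be least with $\rho(\sigma^nx,\sigma^nx')>\epsilon$. Iterating \eqref{eq:nu} gives
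\[
\nu(x,x')=c^n(x)+\nu(\sigma^nx,\sigma^nx')\le C.
\]
As this holds for all $x'\neq x$, the point $x$ is isolated. The compact set $D(c)$ is therefore finite. A point with $\sup_nc^n(x)<\infty$ visits this finite set infinitely often, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:evper}
Under \textup{(a)}, $x$ is eventually periodic if and only if $hx$ is.
\end{lemma}
\begin{proof}
Let $x$ be eventually periodic and put $y=hx$. If $\sup_nd^n(y)<\infty$, then $y$ is eventually periodic by the mirror image of Lemma \ref{lem:key}. Otherwise $d$ has infinitely many records $n$ at $y$. For each of them, Lemma \ref{lem:tel}(1) gives
\[
\sigma^K(h^{-1}\tau^ny)=\sigma^{K+d^n(y)}x.
\]
The right side takes finitely many values and $\sigma^Kh^{-1}$ is finite-to-one. So two of the points $\tau^ny$ coincide. The converse follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:a}
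Under \textup{(a)}, $h$ has an inverse pair of order units.
\end{proposition}
\begin{proof}
An orbit contains at most one cycle. By Lemma \ref{lem:evper} there is thus a bijection $\xi$ from the cycles of $X$ to those of $Y$ such that $h(\gamma)$ and $\xi\gamma$ lie in the same orbit. Since $F_c$ and $F_d$ preserve isotropy, \eqref{eq:iso} gives integers $m_\gamma,m'_\gamma$ with
\[
\beta_\gamma(c)=m_\gamma|\xi\gamma|,\qquad\beta_{\xi\gamma}(d)=m'_\gamma|\gamma|,
\]
and then
\begin{equation}\label{eq:deg}
\beta_\gamma(e)=m_\gamma m'_\gamma|\gamma|,\qquad\beta_{\xi\gamma}(e')=m_\gamma m'_\gamma|\xi\gamma|.
\end{equation}

By Lemma \ref{lem:tel}(3), the open set $E$ is finite. So $E\cup D(c)$ is a finite set of isolated points. If $\gamma$ misses this set, then $m_\gamma m'_\gamma=1$ by \eqref{eq:deg} and $m_\gamma>0$ by Lemma \ref{lem:key}, whence $m_\gamma=1$.

In each of the finitely many other cycles choose an isolated point $x_\gamma$, and add $(1-m_\gamma)|\xi\gamma|$ to the value $c(x_\gamma)$. The new function is continuous. It is still a cocycle for $h$, because $hx_\gamma$ eventually enters $\xi\gamma$. We may therefore assume that $m_\gamma=1$ for all $\gamma$. Changing $d$ in the same way, we may also assume that $m'_\gamma=1$ for all $\gamma$.

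By the mirror image of Lemma \ref{lem:key}, a point of $D(d)$ would eventually enter a cycle $\eta$, and necessarily $\beta_\eta(d)\le0$. No such cycle exists, so $d$ is an order unit. By \eqref{eq:deg} and Lemma \ref{lem:normal} there is an inverse pair $(\hat c,d)$, and $\hat c$ is an order unit by Lemma \ref{lem:transfer}.
\end{proof}

We turn to condition (b).

\begin{lemma}\label{lem:notrap}
If neither system has a periodic trap, then $h$ has an inverse pair.
\end{lemma}
\begin{proof}
Take $a_0,q$ as in Lemma \ref{lem:tel}(3). Put $N=a_0+1+q$ and $W=\bigcup_{0\le j<q}\sigma^{-j}(E)$. Then $\sigma^{N+q}=\sigma^N$ on $W$, so that
\[
U=\bigcap_{n\ge0}\sigma^{-n}(W)=\bigcap_{0\le n<N+q}\sigma^{-n}(W)
\]
is clopen. It is either empty or a periodic trap, and it contains every periodic point of $E$. Hence $e=1$ on all cycles, and likewise $e'=1$ on all cycles. Now apply Lemma \ref{lem:normal}.
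\end{proof}

\begin{proposition}\label{prop:b}
If $(c,d)$ is an inverse pair and $c$ is not an order unit, then $(X,\sigma)$ has an invertible trap.
\end{proposition}
\begin{proof}
\emph{Construction of the trap.}
Put $M_n(x)=\max_{0\le j\le n}c^j(x)$ and $R=3K^2$. Since $e\equiv1$ and $\|d\|\le K$, Lemma \ref{lem:tel}(1) with $t=K+M_n(x)$ gives
\begin{equation}\label{eq:valley}
n\le K\bigl(2K+2M_n(x)-c^n(x)\bigr).
\end{equation}
If $n$ is the first index with $c^n(x)>0$, then $M_n(x)=c^n(x)\le K$, and so $n\le R$. Thus $D(c)$ is defined by finitely many of its inequalities, and is clopen.

For $x\in D(c)$, \eqref{eq:valley} reads $c^n(x)\le2K-n/K$. Choose $n\ge1$ maximizing $c^n(x)$ over $n\ge1$. Then $\sigma^nx\in D(c)$, and $c^n(x)\ge c(x)\ge-K$ forces $n\le R$. It follows that
\[
U=\bigcup_{0\le j<R}\sigma^{-j}(D(c))
\]
is a trap. On $U$ we have $c^n\le KR$ for all $n$, and $c^n\to-\infty$ uniformly. The set $V=\bigcup_{0\le j<R}\tau^{-j}(D(d))$ has the same properties with respect to $d$. With $J=KR+K^2$, Lemma \ref{lem:transfer} gives
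\[
\tau^Jh(U)\subset V,\qquad\sigma^Jh^{-1}(V)\subset U.
\]
Consequently, on $h(U)$ we have $d^n\le K(J+R)$ for all $n$, and $d^n\to-\infty$ uniformly.

\emph{Surjectivity.}
Fix $n\ge J$ with $d^n\le-J-1$ on $h(U)$, and let $N\ge K(1+J+R)$. For $x\in U$, the point $z=\sigma^Jh^{-1}\tau^nhx$ lies in $U$. By the mirror image of Lemma \ref{lem:tel}(1),
\[
\sigma^Nx=\sigma^{N-d^n(hx)-J}z\in\sigma^{N+1}(U).
\]
So $\sigma$ maps $\sigma^N(U)$ onto itself.

\emph{Injectivity.}
Suppose that $x,x'\in U$ and $\sigma^nx=\sigma^nx'=z$ for some $n$. We may assume that $m=c^n(x)-c^n(x')\ge0$. Put $t=K+KR$ and $s=t-c^n(x')=t+m-c^n(x)$. Lemma \ref{lem:tel}(1), applied to $x$ and to $x'$, gives
\[
\tau^{t+m}hx=\tau^shz=\tau^thx',\qquad d^{t+m}(hx)=n+d^s(hz)=d^t(hx').
\]
In particular $d^{t+m}(hx)\ge-Kt$. As $d^j\to-\infty$ uniformly on $h(U)$, we get $t+m\le M$ for an integer $M$ independent of $x$, $x'$ and $n$. The two exponents in Lemma \ref{lem:tel}(2) are equal here, so $\sigma^Nx=\sigma^Nx'$ for every $N\ge K(M+1+t)$. Taking $n=N+1$ shows that $\sigma$ is injective on $\sigma^N(U)$ for such $N$.
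\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Assume \textup{(a)} or \textup{(b)} of Theorem \ref{thm:intro}. For a homeomorphism $h:X\to Y$ the following are equivalent.
\begin{enumerate}
\item $h$ is a continuous orbit equivalence.
\item $h$ is a one-sided flow equivalence.
\item There are a suspension triplet $(l,k,0)$ and a delayed conjugacy $\Phi:S^{l,k}_X\to S^1_Y$ with $\Phi[x,0]=[hx,0]$ for all $x$.
\item $h$ is a continuous orbit equivalence with an inverse pair of order units.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (a), (1) implies (4) by Proposition \ref{prop:a}. Under (b), it does so by Lemma \ref{lem:notrap}, Proposition \ref{prop:b} and Lemma \ref{lem:transfer}. Proposition \ref{prop:reduce} gives (4)$\Rightarrow$(2)$\Rightarrow$(1), and Proposition \ref{prop:delay} gives (4)$\Rightarrow$(3).

Assume (3). The proof of Proposition \ref{prop:reduce} yields a cocycle for $h$. The delayed inverse satisfies $\Theta[y,0]=[h^{-1}y,L]$, so $[y,1]=[\tau y,0]$ gives $[h^{-1}y,L+1]=[h^{-1}\tau y,L]$. Comparing reduced forms, we obtain \eqref{eq:oe2} with
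\[
l_2(y)=n(h^{-1}y,L+1),\qquad k_2(y)=n(h^{-1}\tau y,L).
\]
Since $b=0$, the functions $l$ and $k$ are integer valued. Hence $n(x,r)$ is locally constant in $x$ for fixed $r$, and (1) follows.
\end{proof}

\begin{theorem}\label{thm:sharp}
Suppose that $(X,\sigma)$ has no periodic trap. Every continuous orbit equivalence from $(X,\sigma)$ onto a system without periodic traps is a one-sided flow equivalence if and only if $(X,\sigma)$ has no invertible trap.
\end{theorem}
\begin{proof}
The ``if'' part is contained in Theorem \ref{thm:main}. Conversely, let $U$ be a trap such that $\sigma$ restricts to a homeomorphism $\theta$ of $\Lambda=\sigma^N(U)$. The map $\pi=\theta^{-N}\sigma^N$ is a retraction of $U$ onto $\Lambda$ with $\pi\sigma=\theta\pi$. Define a continuous map $\tau:X\to X$ by $\tau=\theta^{-1}\pi$ on $U$ and $\tau=\sigma$ off $U$. For $x\in U$,
\[
\tau^2(\sigma x)=\tau x,\qquad\sigma^{N+1}(\tau x)=\sigma^Nx.
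\]
So the identity is a continuous orbit equivalence from $(X,\sigma)$ to $(X,\tau)$.

Suppose that $V$ is a periodic trap for $\tau$. If $V$ misses $U$, it is a periodic trap for $\sigma$. Otherwise $V\cap\Lambda$ is nonempty and $\theta^{-1}$ acts on it with finite order, so $U\cap\sigma^{-N}(V)$ is a periodic trap for $\sigma$. Hence $\tau$ has no periodic trap.

Suppose that some cocycle $c$ for the identity is an order unit. On $\Lambda$, \eqref{eq:coc} says that $\theta^{c(x)+1}x=x$. Every $\theta$-orbit contains a point at which $c>0$, so $\theta^q=\id$ for $q=(\|c\|+1)!$. Then $U$ is a periodic trap, a contradiction. By Proposition \ref{prop:reduce}, the identity is not a one-sided flow equivalence.
\end{proof}

Here is an example of continuously orbit equivalent systems that are not one-sided flow equivalent via any homeomorphism. Let $(X,\sigma)$ be the two-sided subshift consisting of the three constant sequences in $\{0,1,2\}^\Z$ and the translates of $\cdots1100\cdots$ and $\cdots2200\cdots$. Put $\tau=\sigma^{-1}$, so that the identity is a continuous orbit equivalence. A one-sided flow equivalence $h$ would permute the two infinite orbits and satisfy $h\sigma^nx=\tau^{c^n(x)}hx$ with $c^n\to\infty$. This is impossible, since the two orbits have a common forward limit under $\sigma$ and different forward limits under $\tau$. Thus positive expansiveness cannot be replaced by two-sided expansiveness.

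\section{Two-sided flow equivalence and zeta functions}

Throughout this section we assume (a) or (b). We let $h$ be a continuous orbit equivalence and fix an inverse pair $(c,d)$ of order units for it.

The \emph{natural extension} of $(X,\sigma)$ is the shift $\bar\sigma$ on
\[
\bar X=\{(x_n)_{n\in\Z}\in X^\Z\mid\sigma x_n=x_{n+1}\text{ for all }n\}.
\]
For a one-sided subshift it is conjugate to the associated two-sided subshift. For a strictly positive $g\in C(X,\R)$, let $\bar S^g_X$ be the usual suspension flow of $\bar\sigma$ under the ceiling function $(x_n)\mapsto g(x_0)$.

\begin{theorem}\label{thm:twosided}
There is a strictly positive $g\in C(X,\R)$ such that the flows $\bar S^g_X$ and $\bar S^1_Y$ are topologically conjugate. In particular, $(\bar X,\bar\sigma)$ and $(\bar Y,\bar\tau)$ are flow equivalent.
\end{theorem}
\begin{proof}
Choose $m$ with $c^m>0$. Put $g=c^m/m$ and $u=\frac1m\sum_{j=0}^{m-1}c^j$, so that $g=c+u\circ\sigma-u$. Let $T^g_X$ be the quotient of $X\times\R_+$ by $(x,r+g(x))\sim(\sigma x,r)$. This is the mapping torus of $\sigma$, a compact Hausdorff space with the translation semiflow, and $T^1_Y=S^1_Y$. With $L=\|u\|+K$, the formulas
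\[
[x,r]\mapsto[x,r-u(x)+L],\qquad[x,r]\mapsto[x,r+u(x)+L]
\]
respect the defining relations. They give continuous equivariant maps $S_X^{K+c,K}\to T^g_X$ and $T^g_X\to S_X^{K+c,K}$ whose composites are the time-$2L$ maps. With Proposition \ref{prop:delay}, we obtain a delayed conjugacy $T^g_X\to T^1_Y$.

For a semiflow $(T,\phi)$, let $\widehat T\subset T^\R$ be the space of families $(z_t)_{t\in\R}$ with $\phi_sz_t=z_{s+t}$ for all $s\ge0$ and $t\in\R$. Translation in $t$ acts on $\widehat T$ by homeomorphisms. A delayed conjugacy and its delayed inverse induce continuous equivariant maps of these spaces whose composites are translations. Hence $\widehat{T^g_X}$ and $\widehat{T^1_Y}$ are conjugate.

It remains to identify $\widehat{T^g_X}$ with $\bar S^g_X$. Send $[(x_n),r]\in\bar S^g_X$ to the family
\[
z_t=[x_{-n},\,r+t+g^n(x_{-n})],
\]
where $n$ is large enough for the second entry to be nonnegative. This map is continuous and equivariant. Each point of $T^g_X$ has a unique representative $(x,r)$ with $0\le r<g(x)$. So a family $(z_t)$ determines, and is determined by, the height $r$ of $z_0$ and its successive crossings of $X\times\{0\}$, which form a point of $\bar X$. The map is therefore a continuous bijection of compact Hausdorff spaces, hence a conjugacy. The same applies to $Y$.
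\end{proof}

Following \cite{MMETDS}, define $\Psi_c:C(Y,\Z)\to C(X,\Z)$ by
\[
\Psi_c(f)(x)=f^{a+c(x)}(hx)-f^a(h\sigma x)\qquad\text{for any }a\ge K.
\]
Equivalently, $\widetilde{\Psi_c(f)}=\tilde f\circ F_c$. If $\sigma$ has finitely many cycles of each length and $f\in C(X,\Z)$ is an order unit, the \emph{dynamical zeta function}
\[
\zeta_{X,f}(s)=\prod_{\gamma}\bigl(1-z^{\beta_\gamma(f)}\bigr)^{-1},\qquad z=\exp(-s),
\]
is a well defined formal power series in $z$ by Lemma \ref{lem:unit}. The product runs over all cycles. The next theorem extends \cite[Theorem 4.6]{Ma}.

\begin{theorem}\label{thm:zeta}
The map $h$ preserves eventually periodic points, and $\Psi_c$ induces an isomorphism $(H^Y,H^Y_+)\to(H^X,H^X_+)$. If both systems have finitely many cycles of each length, as they do under \textup{(a)}, then
\[
\zeta_{X,\Psi_c(f)}(s)=\zeta_{Y,f}(s)
\]
for every order unit $f\in C(Y,\Z)$.
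\end{theorem}
\begin{proof}
Since $F_d=F_c^{-1}$, the maps $\Psi_c$ and $\Psi_d$ are mutually inverse. They preserve coboundaries, because $\Psi_c(f-f\circ\tau)=f\circ h-f\circ h\circ\sigma$. As $[c]\in H^X_+$, there is $w\in C(X,\Z)$ with $c+w\circ\sigma\ge w$, and after adding a constant we have $w\ge K$. Let $f\ge0$ and put $v(x)=f^{w(x)}(hx)$. Taking $a=w(\sigma x)$ in the definition of $\Psi_c$ gives $\Psi_c(f)\ge v-v\circ\sigma$. So $\Psi_c$ preserves the positive cones, and by symmetry so does $\Psi_d$.

The isomorphism $F_c$ preserves isotropy groups. Hence $h$ preserves eventually periodic points and induces a bijection $\xi$ of cycles. For $x\in\gamma$, the generator $(x,|\gamma|,x)$ is sent to a generator of the isotropy group at $hx$. As $\beta_\gamma(c)>0$, this generator is $(hx,|\xi\gamma|,hx)$. By \eqref{eq:iso} we get $\beta_\gamma(\Psi_c(f))=\beta_{\xi\gamma}(f)$, so the two products agree factor by factor.
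\end{proof}

\begin{corollary}
For positively expansive systems, and in particular for one-sided subshifts, the set of dynamical zeta functions of order units is an invariant of continuous orbit equivalence.
\end{corollary}

\section{Orbit equivalence with bounded cocycles}

For an $N\times N$ matrix $A$, let $u_A$ be the class of $(1,\dots,1)$ in $\Z^N/(I-A^t)\Z^N$, the quotient of $\Z^N$ by the rows of $I-A$. We use the classification theorem \cite[Theorem 3.6]{MMKyoto}. It states that, for irreducible non-permutation matrices with entries in $\{0,1\}$, the isomorphism class of the pair $(\Z^N/(I-A^t)\Z^N,u_A)$ together with $\det(I-A)$ is a complete invariant of $(X_A,\sigma_A)$ up to continuous orbit equivalence. For the edge shift of a graph, these invariants can be computed from the adjacency matrix (see, for example, \cite[Lemma 2.1]{MMent}).

Let $M$ be an $n\times n$ matrix over $\Zp$. Consider the graph on the vertices $0,1,\dots,n$ with
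\begin{itemize}
\item one loop $\omega$ at $0$,
\item one edge $\lambda_i$ from $i$ to $0$ and one edge $\mu_i$ from $0$ to $i$, for each $i\ge1$,
\item $M(i,j)$ edges from $i$ to $j$, for $i,j\ge1$.
\end{itemize}
It is irreducible and is not a single cycle. Let $\hat M$ be its adjacency matrix and $(Z_M,\sigma)$ its one-sided edge shift.

\begin{lemma}\label{lem:model}
Let $A$ be an $N\times N$ irreducible non-permutation matrix with entries in $\{0,1\}$, and let $n\ge N+2$. Then $X_A$ is continuously orbit equivalent to $Z_M$ for some $n\times n$ matrix $M$.
\end{lemma}
\begin{proof}
Let $Q=(I_N-A)\oplus(-1)\oplus I_{n-N-2}$, with rows $q_1,\dots,q_{n-1}$, and put $q_n=0$. Let $v\in\Z^{n-1}$ be the row vector consisting of $N$ ones followed by zeros. Let $W$ be the $n\times n$ matrix whose $i$th row is $(q_i+v,0)$. Define $M$ by adding to every entry of $I-W$ an integer $C$ so large that $M\ge0$.

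The rows of $I-\hat M$ are indexed by $0,\dots,n$, and row $0$ is $(0,-1,\dots,-1)$. Subtract $C$ times row $0$ from all the other rows, and then subtract row $n$ from rows $1,\dots,n-1$. The result is
\[
\begin{pmatrix}0&-1\ \cdots\ -1&-1\\0&Q&0\\-1&v&0\end{pmatrix}.
\]
Hence $\det(I-\hat M)=-\det Q=\det(I-A)$.

Let $\varepsilon_0,\dots,\varepsilon_n$ be the classes of the standard basis vectors modulo these rows. The top row says that $\varepsilon_1+\dots+\varepsilon_n=0$, and the bottom row says that $\varepsilon_0=\varepsilon_1+\dots+\varepsilon_N$. Eliminating $\varepsilon_0$ and $\varepsilon_n$, we see that the quotient group is $\Z^{n-1}/Q^t\Z^{n-1}\cong\Z^N/(I-A^t)\Z^N$. Under this isomorphism $u_{\hat M}=\varepsilon_0$ corresponds to $u_A$. The classification theorem now applies.
\end{proof}

\begin{proposition}\label{prop:swap}
For any $n\times n$ matrices $M,M'$ over $\Zp$, there is a homeomorphism $h:Z_M\to Z_{M'}$ satisfying \eqref{eq:oe1} and \eqref{eq:oe2} with bounded functions that are continuous outside $\{\lambda_i\omega^\infty\mid1\le i\le n\}$.
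\end{proposition}
\begin{proof}
For $i,j\ge1$, call the $M(i,j)$ edges from $i$ to $j$ and the paths $\lambda_i\omega^p\mu_j$, $p\ge0$, the \emph{excursions} from $i$ to $j$. List them in a sequence, with the single edges first and the others in order of increasing $p$. Do the same for $M'$. Let $w\mapsto w'$ be the bijection matching excursions that have the same endpoints and the same position in the list. If $w=\lambda_i\omega^p\mu_j$ and $w'$ is not a single edge, then
\begin{equation}\label{eq:exc}
w'=\lambda_i\omega^{p+\Delta}\mu_j,\qquad\Delta=M(i,j)-M'(i,j).
\end{equation}
All but finitely many excursions $w$ are of this kind.

Cut each point other than $\omega^\infty$ at its visits to the vertices $1,\dots,n$. The pieces are excursions, apart from a possible initial piece $\omega^p\mu_j$ and a possible final piece $\lambda_i\omega^\infty$. Let $h$ replace every excursion $w$ by $w'$ and keep the other pieces, and let $h(\omega^\infty)=\omega^\infty$. This is a bijection whose inverse has the same form. It is therefore enough to check continuity and \eqref{eq:oe1} for $h$.

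Continuity is clear at $\omega^\infty$ and at points with infinitely many excursions. At a point ending in $\lambda_i\omega^\infty$ it follows from \eqref{eq:exc}, because long runs of $\omega$ change in length by a bounded amount.

If $x$ starts at the vertex $0$, or if $x=\lambda_i\omega^\infty$, then $h\sigma x=\sigma hx$, and we take $(k_1(x),l_1(x))=(0,1)$. Otherwise $x=wz$ for an excursion $w$. Then $hx=w'h(z)$ and $h\sigma x=w^-h(z)$, where $w^-$ is $w$ without its first edge. So \eqref{eq:oe1} holds with
\[
(k_1(x),l_1(x))=
\begin{cases}
(\max\{-\Delta,0\},\ 1+\max\{\Delta,0\})&\text{if $w$ is as in \eqref{eq:exc}},\\
(|w|-1,\ |w'|)&\text{for the finitely many other $w$}.
\end{cases}
\]
These functions are bounded. They are constant on the cylinder of each excursion and on the clopen set of points starting at $0$. These open sets cover everything except the points $\lambda_i\omega^\infty$.
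\end{proof}

\begin{theorem}\label{thm:bounded}
For any irreducible non-permutation matrices $A,B$ with entries in $\{0,1\}$, there is a homeomorphism $h:X_A\to X_B$ satisfying \eqref{eq:oe1} and \eqref{eq:oe2} with bounded functions $k_i,l_i$, each pair being continuous outside a finite subset of one orbit.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:model} to $A$ and $B$ with the same $n$. Let $h$ be the composite $X_A\to Z_M\to Z_{M'}\to X_B$, in which the outer maps are continuous orbit equivalences and the middle map comes from Proposition \ref{prop:swap}.

Suppose that $h_1$ and $h_2$ satisfy \eqref{eq:oe1} with functions $(k,l)$ and $(p,q)$ respectively, and write $\sigma$ for all the shifts. By induction, $\sigma^{p^m(y)}h_2\sigma^my=\sigma^{q^m(y)}h_2y$ for all $m$. It follows that $h_2h_1$ satisfies \eqref{eq:oe1} with
\[
k_1(x)=p^{l(x)}(h_1x)+q^{k(x)}(h_1\sigma x),\qquad l_1(x)=q^{l(x)}(h_1x)+p^{k(x)}(h_1\sigma x).
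\]
These functions are bounded when $k,l,p,q$ are. They are continuous at $x$ unless $(k,l)$ is discontinuous at $x$, or $(p,q)$ is discontinuous at $\sigma^jh_1x$ or $\sigma^jh_1\sigma x$ for some $j<\max\{\|k\|,\|l\|\}$.

The shifts are finite-to-one, and all the points $\lambda_i\omega^\infty$ lie in the orbit of $\omega^\infty$. Applying the formula twice therefore gives the assertion for $h$. The same argument applies to $h^{-1}$.
\end{proof}

For example, Theorem \ref{thm:bounded} applies to the full $2$-shift and the full $3$-shift. They are not one-sided flow equivalent, since $\det(I-A)$ is $-1$ for the first and $-2$ for the second. So continuity cannot be replaced by boundedness in Theorem \ref{thm:intro}, even for full shifts.

\end{document}
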